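\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\M}{{\cal M}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\re}{{\rm Re}}
\newcommand{\im}{{\rm Im}}

\begin{document}

\begin{center}
{\bf \Large A non-abelian Weyl double copy for ALE\\[4pt] and multi-Taub-NUT instantons}

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The classical double copy relates exact solutions of scalar, gauge and
gravity theories. Among self-dual gravitational instantons, it has so
far been established for algebraically special metrics, whose single
copies linearise the Yang-Mills equations. We extend it to every
hyperk\"ahler asymptotically locally Euclidean (ALE) space, and every
multi-Taub-NUT space. The Weyl spinor is the square of the field
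strength of a smooth Yang-Mills instanton on the curved space, with
colour indices contracted by the inverse of a biadjoint scalar. On an
ALE space, a field equation fixes this scalar uniquely in terms of the
gauge field, which is non-abelian for types $D$ and $E$. We also derive
a pointwise identity between the topological densities of the two
theories, which expresses the Hirzebruch signature as an instanton
number of the single copy. Finally, we find single copies of the
Eguchi-Hanson solution containing an irreducible $SU(2)$ instanton.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The {\it double copy} builds gravitational scattering amplitudes from
products of gauge theory
ones~\cite{KLT,BCJ1,BCJ2}. At tree level, two vectors of gauge theory
amplitudes are contracted with a matrix, whose inverse consists of
amplitudes of a {\it biadjoint scalar theory}~\cite{CHY}. Similar
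relations hold for certain exact classical solutions. The Kerr-Schild
double copy~\cite{MOW} associates a gauge field (the {\it single copy})
and a scalar (the {\it zeroth copy}) with a metric. The {\it Weyl double
copy}~\cite{LMNO,Godazgar} writes the Weyl curvature as the square of a
Maxwell field strength, divided by a scalar. In both cases the colour
structure is trivial, so that the matrix has collapsed to a single
function.

Instantons offer a natural test of whether the correspondence survives
in non-linear and topologically non-trivial situations, especially as
the double copy is well understood perturbatively in the self-dual
sector~\cite{MO}. Berman, Chac\'on, Luna and White~\cite{BCLW}, building
on work of Tod~\cite{Tod}, formulated a double copy for self-dual
Kerr-Schild metrics, and applied it to the Eguchi-Hanson
instanton~\cite{EH}. They obtained a complex abelian field with
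vanishing action and Chern numbers. They found no gauge theory
counterpart of the topology of the metric, and left open whether a
topologically non-trivial non-abelian field, similar to the BPST
instanton~\cite{BPST}, could also be a single copy.

Several developments have followed (see ref.~\cite{Review} for a
review). A second abelian single copy of Eguchi-Hanson was found in
ref.~\cite{LMNO}. An $SU(2)$ dressing was given in ref.~\cite{AWW},
using an ansatz restricted to solutions that linearise the field
equations. Kerr-Schild forms and single copies are now known for the
self-dual Taub-NUT and Pleba\'nski-Demia\'nski
metrics~\cite{Kim1,AAS,Kim2}. Like Eguchi-Hanson, these are of Petrov
type D, and have at most two Gibbons-Hawking centres. Sums of products
of Maxwell spinors have been used in linearised gravity~\cite{CNW} and
in the presence of sources~\cite{EMS}, and an exact type I double copy
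for the Kasner metric has been built from its Killing vectors~\cite{KZ}.
There is also a non-linear $SU(2)$ correspondence for conformally flat
metrics~\cite{AW1,AW2}, in which the gauge field is the spin connection.
To our knowledge, no exact double copy has been given for general
multi-centre instantons, or for those without continuous symmetries.

In this paper, we give one for every four-dimensional hyperk\"ahler
quotient of flat space by a compact or abelian group. This class
contains all hyperk\"ahler ALE spaces~\cite{Kron1,Kron2} and all
multi-Taub-NUT spaces. The zeroth copy is an invertible matrix $S^{ab}$,
as it is for amplitudes, and the Weyl spinor is
\begin{equation}
\Psi_{ABCD}=\frac32\,(S^{-1})_{ab}\,\phi^a_{(AB}\phi^b_{CD)},
\label{main}
\end{equation}
where $\phi^a_{AB}$ is the field strength spinor of a real, smooth
Yang-Mills instanton. We derive a field equation for $S^{ab}$, a
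first-order constraint which guarantees that the right-hand side of
eq.~(\ref{main}) is a spin-2 field, and a local relation between the
gravitational and Yang-Mills topological densities. We then answer both
of the above questions from ref.~\cite{BCLW}. In contrast to that
reference, our gauge and scalar fields live on the curved space, and
obey flat space equations only asymptotically. This is what allows them
to detect its topology.

Some of the geometry we need is known, although not as a double
copy. Self-duality of the natural gauge field on a hyperk\"ahler
quotient is due to refs.~\cite{GN,KN}. The curvature of such a quotient
has been computed by projection in refs.~\cite{DHKM,Bielawski}, and
eq.~(\ref{main}), taken by itself, is a four-dimensional spinor form of
that computation. The abelian case of our field equation for $S^{ab}$
has appeared in the study of hyperk\"ahler implosion~\cite{Implosion}.
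Our topological identity is modelled on Osborn's formula for Yang-Mills
instantons~\cite{Osborn}. We believe that the non-abelian system of
equations, its identification as a double copy, the gravitational
version of Osborn's formula, and the $SU(2)$ single copies of
section~\ref{sec:EH} are new.

The paper is organised as follows. In section~\ref{sec:review}, we
review the Weyl double copy and the quotient construction. We derive the
matrix double copy in section~\ref{sec:copy}, and the topological
identity in section~\ref{sec:top}. Section~\ref{sec:ALE} treats the ALE
and multi-centre solutions, and section~\ref{sec:EH} returns to
Eguchi-Hanson. We conclude in section~\ref{sec:conclude}.

\section{Self-dual solutions from flat space}
\label{sec:review}

In this section, we fix conventions and collect the known results that
we need. We work in Euclidean signature, with
$[\nabla_\rho,\nabla_\sigma]Z_\mu=R_{\mu\nu\rho\sigma}Z^\nu$,
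$\Box=\nabla^\mu\nabla_\mu$ and $F^a\cdot F^b=F^a_{\mu\nu}F^{b\,\mu\nu}$.
Self-dual fields have the spinor form
\begin{equation}
F^a_{\mu\nu}\leftrightarrow\phi^a_{AB}\,\epsilon_{A'B'},\qquad
R_{\mu\nu\rho\sigma}\leftrightarrow\Psi_{ABCD}\,\epsilon_{A'B'}\epsilon_{C'D'}.
\end{equation}
The usual Weyl double copy~\cite{LMNO} is the relation
\begin{equation}
\Psi_{ABCD}\propto\frac{1}{S}\,\phi_{(AB}\phi_{CD)},
\label{WDC}
\end{equation}
for one Maxwell field and one scalar. It forces the metric to be
algebraically special, as does the vacuum Kerr-Schild ansatz. For type D
metrics, it originates in the fact that $S^{-3}\phi_{AB}$ is a Killing
spinor of the curved space~\cite{WP}.

Next, we recall the hyperk\"ahler quotient~\cite{HKLR}. Let
$W={\mathbb H}^{N+1}$, with its Euclidean inner product $\la\,,\ra$, and
with the quaternion units $e_\mu=(1,e_i)$ acting by left
multiplication. Let $G$ be a compact or abelian Lie group of dimension
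$N$, acting on $W$ with Killing vectors
\begin{equation}
K_a(q)=T_a\,q+t_a,\qquad T_aK_b-T_bK_a={f_{ab}}^cK_c .
\label{Kalg}
\end{equation}
Here the $t_a$ are constant vectors, and the $T_a$ are constant
antisymmetric matrices commuting with the $e_\mu$. The vector $e_iK_a$
is the gradient of a {\it moment map} $\mu^i_a$. We assume that $G$
preserves a level set $P=\{\mu^i_a=\zeta^i_a\}$, and acts on it freely
and properly. Then $\M=P/G$ is a hyperk\"ahler four-manifold, and thus a
self-dual vacuum solution. These are the only assumptions made in
sections~\ref{sec:copy} and~\ref{sec:top}.

On $P$ we define the positive definite matrices
\begin{equation}
L_{ab}=\la K_a,K_b\ra,\qquad S^{ab}=(L^{-1})^{ab},
\label{Sdef}
\end{equation}
and use them to lower and raise colour indices. Since $K_b$ is tangent
to $P$, it is orthogonal to each $e_iK_a$, so that
\begin{equation}
\la e_\mu K_a,e_\nu K_b\ra=\delta_{\mu\nu}L_{ab}.
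\label{orth}
\end{equation}
The orthogonal complement of these $4N$ vectors is the tangent space to
$\M$, and we denote the projector onto it by $\Pi$. At any given point,
a choice of unit vector identifies the tangent space with ${\mathbb H}$.
Tangent vectors $X,Y,Z,U$ then become quaternions, with
$\la X,Y\ra=\re(X\bar Y)$, and the $e_\mu$ form an orthonormal frame. If
$\theta^\mu$ is the dual frame, we orient $\M$ by
$\vol=-\theta^0\wedge\theta^1\wedge\theta^2\wedge\theta^3$. The
self-dual two-forms are then $\la X,Y\eta\ra$, with $\eta$ an imaginary
quaternion.

A choice of gauge is a local section $q(x)$ of $P\rightarrow\M$. The
gauge field and metric on $\M$ are
\begin{equation}
A^a=-S^{ab}\la K_b,dq\ra,\qquad ds^2=\la Dq,Dq\ra,\qquad Dq=dq+A^aK_a .
\label{Adef}
\end{equation}
Equivalently, $A^a$ minimises $\la Dq,Dq\ra$. The covariant derivative
$D$ acts as $d+A^aT_a$ on $W$-valued fields, and in the usual way on
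colour indices. The matrices $T_a$ are covariantly constant, and
eq.~(\ref{Kalg}) gives
\begin{equation}
D_XK_a=T_aX,\qquad D\wedge Dq=F^aK_a,\qquad
F^a=dA^a+\tfrac12{f_{bc}}^aA^b\wedge A^c .
\label{DK}
\end{equation}
The second equation shows that $\nabla=\Pi D$ is torsion-free, and so is
the Levi-Civita connection. The map $\Pi T_a\Pi$ is antisymmetric and
commutes with left multiplication. It is therefore right multiplication
by an imaginary quaternion $\eta_a$. Taking the exterior derivative of
$\la K_a,Dq\ra=0$, we obtain
\begin{equation}
F_a(X,Y)=2\la X,T_aY\ra=2\la X,Y\eta_a\ra,\qquad
F_a\cdot F_b=16\la\eta_a,\eta_b\ra .
\label{Feta}
\end{equation}
Thus $F^a$ is self-dual~\cite{GN,KN}, and $A^a$ solves the full
Yang-Mills equations on $\M$.

\section{The matrix double copy}
\label{sec:copy}

We now show that $A^a$ and $S^{ab}$ form a single and zeroth copy of the
metric. An algebraic relation such as eq.~(\ref{main}) would not be
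enough for this: given three independent Maxwell spinors at a point, any
Weyl spinor is some quadratic combination of them. One must also control
the matrix. Our claim is that eq.~(\ref{main}) holds together with the
field equation
\begin{equation}
D^\mu D_\mu S^{ab}+\frac12F^a\cdot F^b=0,
\label{Seq}
\end{equation}
and the first-order constraint
\begin{equation}
D_{AA'}\phi^a_{BC}=3\,({\Lambda^a}_b)_{A'(A}\,\phi^b_{BC)},\qquad
({\Lambda^a}_b)_\mu=(D_\mu S^{ac})\,L_{cb}.
\label{constraint}
\end{equation}
Equation~(\ref{Seq}) is a gauge covariant completion of the linearised
biadjoint equation $\partial^2S^{ab}=0$ used in ref.~\cite{BCLW}, with
the two colour groups identified. For a single abelian field,
eq.~(\ref{constraint}) combines the Maxwell equation for $\phi_{AB}$
with the Killing spinor equation for $S^{-3}\phi_{AB}$. In general it
does not require $\M$ to have a Killing spinor.

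To derive these results, we introduce the tangent vectors
\begin{equation}
B_{ab}=-\Pi\,T_aK_b,\qquad \la B_{ab},X\ra=\la K_b,T_aX\ra .
\end{equation}
By eq.~(\ref{Kalg}), $B_{ab}-B_{ba}=-{f_{ab}}^c\,\Pi K_c=0$. Thus
$B_{ab}$ is symmetric even if $G$ is non-abelian, and eq.~(\ref{DK})
implies
\begin{equation}
D_XL_{ab}=2\la B_{ab},X\ra,\qquad {\Lambda^a}_b=-2S^{ac}B_{cb}.
\label{DL}
\end{equation}
For tangent vector fields $X$ and $Y$, we have
\begin{equation}
\la e_\mu K_b,T_aX\ra=\la e_\mu,X\bar B_{ab}\ra,\qquad
\la e_\mu K_a,D_XY\ra=-\la e_\mu T_aX,Y\ra=\la e_\mu,Y\eta_a\bar X\ra,
\end{equation}
where the second relation comes from differentiating
$\la e_\mu K_a,Y\ra=0$. Using eq.~(\ref{orth}), we obtain the
decompositions
\begin{align}
T_aX&=X\eta_a+X\bar B_{ab}\,K^b,\label{TX}\\
D_XY&=\nabla_XY+Y\eta_a\bar X\,K^a,\label{DXY}
\end{align}
in which the first term is tangent to $\M$, and the second is normal to
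it. In what follows we work at a point, and extend tangent vectors so
that their $\nabla$ derivatives vanish there.

Let us start with the scalar. Any imaginary quaternion obeys
$\sum_\mu e_\mu\eta\,\bar e_\mu=0$, so that eqs.~(\ref{DK}, \ref{DXY})
give $D^\mu D_\mu K_a=0$. It follows from eq.~(\ref{TX}) that
\begin{align}
D^\mu D_\mu L_{ab}=2\sum_\mu\la T_ae_\mu,T_be_\mu\ra
&=8\la\eta_a,\eta_b\ra+8S^{cd}\la B_{ac},B_{bd}\ra\notag\\
&=\frac12F_a\cdot F_b+2\left(D^\mu L\,S\,D_\mu L\right)_{ab}.
\label{boxL}
\end{align}
The inverse matrix satisfies
\begin{equation}
D^\mu D_\mu S=-S\,(D^\mu D_\mu L)\,S+2S\,(D^\mu L)\,S\,(D_\mu L)\,S .
\end{equation}
Upon inserting eq.~(\ref{boxL}), the terms quadratic in $DL$ cancel,
leaving eq.~(\ref{Seq}).

For the gauge field, we differentiate eq.~(\ref{Feta}) and use
eqs.~(\ref{TX}, \ref{DXY}):
\begin{align}
(D_ZF_a)(X,Y)&=2\la D_ZX,T_aY\ra-(X\leftrightarrow Y)\notag\\
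&=2\la X\eta^b\bar Z,Y\bar B_{ab}\ra-(X\leftrightarrow Y)
=-4\la X,Y\,\im(\bar B_{ab}Z\eta^b)\ra .
\end{align}
Raising the colour index with the help of eq.~(\ref{DL}) gives
\begin{equation}
(D_ZF^a)(X,Y)=\la{\Lambda^a}_b,Z\ra F^b(X,Y)
+2\la X,Y\,\im({\bar\Lambda^a}{}_bZ\eta^b)\ra .
\end{equation}
The self-dual part of a simple two-form is
$(U\wedge U')^+(X,Y)=-\frac12\la X,Y\,\im(\bar UU')\ra$, and the
one-form $F^b(Z,\cdot)$ is dual to the vector $-2Z\eta^b$. Suppressing
colour indices, we therefore have
\begin{equation}
D_\rho F_{\mu\nu}=\Lambda_\rho F_{\mu\nu}
+2\left(\Lambda_\mu F_{\rho\nu}-\Lambda_\nu F_{\rho\mu}\right)^+,
\end{equation}
where the projection acts on $\mu\nu$. In spinors, the right-hand side is
$\Lambda_{AA'}\phi_{BC}+\Lambda_{BA'}\phi_{AC}+\Lambda_{CA'}\phi_{AB}$,
which establishes eq.~(\ref{constraint}).

Finally, we turn to gravity (cf.\ refs.~\cite{DHKM,Bielawski}). The
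curvature of $D$ on $W$-valued fields is $F^aT_a$. Projecting this onto
the tangent space using eq.~(\ref{DXY}) yields
\begin{equation}
\la U,R(X,Y)Z\ra=F^a(X,Y)\la U,Z\eta_a\ra
+\la U\eta_a\bar X,Z\eta^a\bar Y\ra-\la U\eta_a\bar Y,Z\eta^a\bar X\ra .
\end{equation}
Setting $p=\im(\bar YX)$, we have $F^a(X,Y)=2\la p,\eta^a\ra$, and the
last two terms combine into $-2\la U,Z\eta^ap\,\eta_a\ra$. Imaginary
quaternions satisfy $\eta p\eta=|\eta|^2p-2\la p,\eta\ra\eta$. As
$S^{ab}$ is symmetric, we find
\begin{equation}
\la U,R(X,Y)Z\ra=6\left\la U,Z\left[\la p,\eta^a\ra\eta_a
-\tfrac13\la\eta^a,\eta_a\ra\,p\right]\right\ra .
\label{Riem}
\end{equation}
The first term equals $\frac32L_{ab}F^a(U,Z)F^b(X,Y)$. This is a
symmetric $3\times3$ matrix acting on self-dual two-forms, and the
second term subtracts its trace. In spinor language, subtracting the
trace amounts to symmetrising over all four indices, which proves
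eq.~(\ref{main}).

The constraint has a meaning that is independent of the quotient
construction. Suppose that a gauge field and an invertible symmetric
matrix $S^{ab}$ satisfy eq.~(\ref{constraint}), on any background. Then
$\Lambda_{ab}=L_{ac}{\Lambda^c}_b=-DL_{ab}$ is symmetric. For an
auxiliary spinor $\xi^A$, write $\phi^a_A=\phi^a_{AB}\xi^B$ and
$\phi^a=\phi^a_A\xi^A$. With the derivative acting only on the fields,
\begin{align}
\nabla_{AA'}\left(L_{ab}\phi^a\phi^b\right)
&=(\Lambda_{ab})_{AA'}\phi^a\phi^b+4\,\xi^B(\Lambda_{ab})_{BA'}\phi^a\phi^b_A
\notag\\
&=\frac{\partial}{\partial\xi^A}
\left[\xi^B(\Lambda_{ab})_{BA'}\phi^a\phi^b\right].
\end{align}
Hence the spinor defined by the right-hand side of eq.~(\ref{main}) has
a derivative that is totally symmetric in its unprimed indices. This is
the massless spin-2 equation $\nabla^{AA'}\Psi_{ABCD}=0$. Like
colour-kinematics duality for amplitudes, eq.~(\ref{constraint}) is thus
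a condition on gauge theory data which ensures that their square behaves
as a gravitational field.

\section{Topological densities}
\label{sec:top}

Having related the curvatures, we next relate their topological
densities. For self-dual fields, the Euler and Pontryagin densities are
both multiples of the Kretschmann scalar, and the instanton density is a
contraction of $F^a\cdot F^b$ with an invariant tensor. According to
eq.~(\ref{main}), the Kretschmann scalar is quartic in the field
strength. We will show that it is nevertheless quadratic up to a total
derivative, which is fixed by the zeroth copy:
\begin{equation}
R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}
=b_{ab}\,F^a\cdot F^b+2\,\Box\Box\log\det S,\qquad
b_{ab}=-\tr(T_aT_b)+4{f_{ac}}^d{f_{bd}}^c .
\label{Osborn}
\end{equation}
Here and throughout this section, traces are over the real vector space
$W$. The tensor $b_{ab}$ is constant and $G$-invariant, and $\det S$ is
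gauge invariant since $G$ is compact or abelian.

Any $W$-valued field can be written as $Y+\xi^aK_a$, with $Y$ tangent
and $\xi^a\in{\mathbb H}$. We may therefore compare $D$, whose curvature
is ${\cal F}=F^cT_c$, with the connection
\begin{equation}
D^0(Y+\xi^aK_a)=\nabla Y+(D\xi^a)K_a .
\end{equation}
This has curvature ${\cal F}_0=R\oplus F^c\,{\rm ad}_c$, where
${\rm ad}_cK_a={f_{ca}}^dK_d$. The difference ${\cal A}=D-D^0$ commutes
with left multiplication, and eqs.~(\ref{DK}, \ref{TX}, \ref{DXY}) give
\begin{equation}
{\cal A}\,e_0=\eta_a\bar\theta\,K^a,\qquad
{\cal A}\,K_a=T_a\theta=\theta\eta_a+\theta\bar B_{ab}K^b,\qquad
\theta=\theta^\mu e_\mu .
\label{calA}
\end{equation}
The standard Chern-Simons formula reads
\begin{equation}
\tr({\cal F}\wedge{\cal F})-\tr({\cal F}_0\wedge{\cal F}_0)=d\Omega,\qquad
\Omega=\tr\left[{\cal A}\wedge({\cal F}+{\cal F}_0)-\tfrac13{\cal A}^3\right].
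\end{equation}
Writing $\Omega=\iota_j\vol$ for a vector field $j$, and using
self-duality of $F^a$ and $R$, this becomes
\begin{equation}
R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}-b_{ab}\,F^a\cdot F^b=2\nabla_\mu j^\mu .
\end{equation}
It is thus enough to show that $j$ is the gradient of $\Box\log\det S$.
We choose a colour basis with $L_{ab}=\delta_{ab}$ at the point in
question, and for a tangent vector $Z$ we define
\begin{equation}
j_1=\la\eta_a,\eta_b\ra\la B_{ab},Z\ra,\quad
j_2=\la B_{bc},B_{ca}\ra\la B_{ab},Z\ra,\quad
j_3=\la T_a(Z\eta_c),T_aK_c\ra .
\end{equation}
We will use two simple facts. Any map $O$ commuting with left
multiplication has $\tr\,O=4\la e_0,Oe_0\ra+4\la K_a,OK_a\ra$. Also, the
symmetry of $B_{ac}$ implies
\begin{equation}
\la Z\eta_c\eta_a,T_aK_c\ra=-\la Z\eta_c\eta_a,B_{ac}\ra=j_1 .
\label{j1}
\end{equation}

The first term of $\Omega$ is $\lambda_c\wedge F^c$, where
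$\lambda_c(Y)=\tr[{\cal A}_Y(T_c+{\rm ad}_c)]$. From eq.~(\ref{calA}),
\begin{align}
\tr(T_c\,{\cal A}_Y)&=-4\la Y\eta_a+T_aY,T_cK_a\ra,\notag\\
\tr({\cal A}_Y\,{\rm ad}_c)&=4{f_{ca}}^d\la B_{ad},Y\ra
=4\la Y\eta_a+T_aY,T_cK_a-T_aK_c\ra,
\end{align}
so that $\lambda_c(Y)=-4\la Y\eta_a+T_aY,T_aK_c\ra$. By self-duality,
the contribution to $\la j,Z\ra$ is
\begin{equation}
F^c(Z,\lambda_c)=-2\lambda_c(Z\eta_c)=8j_1+8j_3 .
\label{jlin}
\end{equation}
For the cubic term, note that composing maps reverses the order of the
quaternion coefficients in eq.~(\ref{calA}), which changes the sign of a
three-form. Thus
\begin{equation}
-\tfrac13\tr\,{\cal A}^3
=\tfrac43\,\re\left[\theta\bar B_{ab}\wedge\theta\bar B_{bc}\wedge\theta\bar B_{ca}\right]
-4\la\eta_a,\eta_b\ra\,\re\left[\theta\bar B_{ab}\wedge\theta\wedge\bar\theta\right].
\label{cubic}
\end{equation}
Any quaternion $B$ satisfies
\begin{equation}
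\re\left[\theta\bar B\wedge\theta\bar B\wedge\theta\bar B\right]=6|B|^2\iota_B\vol,
\qquad
\re\left[\theta\bar B\wedge\theta\wedge\bar\theta\right]=-6\,\iota_B\vol .
\end{equation}
For $B=1$ these follow from $e_1e_2e_3=-1$, and the general case follows
by the rotation $\theta\rightarrow\theta\bar B/|B|$. The tensor
$B_{ab}\otimes B_{bc}\otimes B_{ca}$ is totally symmetric, so that we
may apply the first identity in polarised form. Then eq.~(\ref{cubic})
contributes $8j_2+24j_1$, and adding eq.~(\ref{jlin}) gives
\begin{equation}
\la j,Z\ra=32j_1+8j_2+8j_3 .
\label{jtot}
\end{equation}

On the other hand, eqs.~(\ref{DL}, \ref{TX}, \ref{boxL}) imply, in any
colour basis,
\begin{equation}
\Box\log\det S=-S^{ab}\left[8\la\eta_a,\eta_b\ra+4S^{cd}\la B_{ac},B_{bd}\ra\right]
=S^{ab}\,\tr\left(\Pi T_a\Pi T_b+\Pi T_aT_b\right).
\end{equation}
We differentiate the last expression along $Z$, and then return to the
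above basis. The term containing $D_ZS^{ab}=-2\la B_{ab},Z\ra$ gives
$16j_1+8j_2$. The remaining term is $\tr(O\,D_Z\Pi)$, with the symmetric
matrix $O=2T_a\Pi T_a+T_aT_a$. Now $D_Z\Pi$ is symmetric, exchanges the
tangent and normal spaces, and sends $e_0$ to $\eta_c\bar ZK_c$ by
eq.~(\ref{DXY}). Using eq.~(\ref{j1}), we find
\begin{equation}
\tr(O\,D_Z\Pi)=-8\la Z\eta_c,OK_c\ra=16j_1+8j_3 .
\end{equation}
The two terms add up to eq.~(\ref{jtot}), which completes the proof of
eq.~(\ref{Osborn}).

\section{The ALE and multi-centre solutions}
\label{sec:ALE}

We now apply these results to gravitational instantons. Let $\Gamma$ be
a non-trivial finite subgroup of $SU(2)$, whose irreducible
representations have dimensions $n_0=1,n_1,\ldots,n_k$. These label the
nodes of an extended Dynkin diagram of type $A$, $D$ or $E$, whose
adjacency matrix obeys $\sum_J{\sf a}_{IJ}n_J=2n_I$. Kronheimer's data
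are
\begin{equation}
W=\bigoplus_{I,J=0}^k{\sf a}_{IJ}\,{\rm Hom}({\mathbb C}^{n_I},{\mathbb C}^{n_J}),
\qquad G=\prod_{I=1}^kU(n_I),\qquad N=|\Gamma|-1,
\label{Kronheimer}
\end{equation}
with $t_a=0$ and $\mu^i_a=\frac12\la q,e_iT_aq\ra$. The levels $\zeta^i$
are three vectors in the $k$-dimensional dual of the centre of the Lie
algebra. We use the following results of
refs.~\cite{Kron1,Kron2,KN}:
\begin{enumerate}
\item[(i)] Every hyperk\"ahler ALE four-manifold asymptotic to
  ${\mathbb R}^4/\Gamma$ is isometric to such a quotient, with $G$
  acting freely. It is simply connected, and in our orientation its
  signature and Euler characteristic obey $\tau=\chi-1=k$.
\item[(ii)] For $\zeta=0$, the action is free away from $q=0$, and the
  quotient is the flat cone ${\mathbb R}^4/\Gamma$, with radius $r=|q|$.
  The gauge field on the cone is flat, with holonomy group
  $\Gamma\subset G$.
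\end{enumerate}
By (i), eqs.~(\ref{main}, \ref{Seq}, \ref{constraint}, \ref{Osborn})
hold on every such ALE space, with all fields real and smooth. Result
(ii) controls their behaviour at infinity. The rescaling
$q\rightarrow q/\ell$ replaces $\zeta$ by $\zeta/\ell^2$, and the moment
map is a submersion near the compact set $\{\mu=0,\ |q|=1\}$. Hence the
rescaled metric, gauge field and scalar converge to those of the cone as
$\ell\rightarrow\infty$, together with all their derivatives. On the
cone, $S$ is homogeneous of degree $-2$, and eq.~(\ref{Seq}) states that
$r^2S$ is annihilated by the covariant Laplacian of $S^3/\Gamma$. It is
therefore covariantly constant, so that
\begin{equation}
S^{ab}\simeq\frac{S_0^{ab}}{r^2},\qquad r\rightarrow\infty,
\label{Sinf}
\end{equation}
for a positive definite, covariantly constant matrix $S_0$. This has
four consequences.

First, {\it the zeroth copy is determined by the gauge field on $\M$}.
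The difference $\delta S$ of two solutions of eq.~(\ref{Seq}) obeys
$\Box|\delta S|^2=2|D\delta S|^2\geq0$, in any constant $G$-invariant
norm. If both solutions vanish at infinity, the maximum principle gives
$\delta S=0$. One may thus define $S^{ab}$ as the unique decaying
solution of eq.~(\ref{Seq}), without mentioning the quotient. It is then
automatically invertible, and eq.~(\ref{main}) reproduces the Weyl
spinor with no adjustable function or constant.

Second, {\it the single copy is non-abelian for types $D$ and $E$}. If
its holonomy group were abelian, the holonomies of loops with a common
base point would commute. So would their limits on the cone, which
generate the non-abelian group $\Gamma$. Since $\M$ is simply connected,
the holonomy group is also connected, and thus has a non-abelian Lie
algebra. In particular, $A^a$ is not gauge equivalent to a collection of
Maxwell fields.

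Third, {\it the metric is algebraically general for $k\geq2$ and generic
$\zeta$}. To see this, set $\zeta_a=\zeta^i_ae_i$ and $v=\Pi q$. From
$\la q,K_a\ra=0$ and $\la q,e_iK_a\ra=2\zeta^i_a$, we have
$q=v+2\zeta_bK^b$. Acting with $\Pi T_a$ gives
$v\eta_a=2\zeta_bS^{bc}B_{ca}$, or
\begin{equation}
v\,\eta^a=-\zeta_b\,e_\mu\,D^\mu S^{ab}.
\end{equation}
Choosing $e_0$ along $v$, which is asymptotically radial, and using
eq.~(\ref{Sinf}), we obtain
\begin{equation}
\eta^a\simeq\frac{2S_0^{ab}\zeta_b}{r^4},\qquad
L_{ab}\,\eta^{a\,i}\eta^{b\,j}\simeq\frac{4}{r^6}\,S_0^{ab}\zeta^i_a\zeta^j_b .
\end{equation}
By eq.~(\ref{Riem}), the leading Weyl curvature is proportional to the
trace-free part of the Gram matrix of the $\zeta^i$ (see
ref.~\cite{BH} for the corresponding expansion of the metric). For
$k\geq2$ this generically has three distinct eigenvalues. Neither the
Kerr-Schild method of ref.~\cite{BCLW} nor eq.~(\ref{WDC}) can then
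apply.

Fourth, {\it the single copy carries the topology of the metric}. Let
$F_I$ be the antihermitian $U(n_I)$ field strength, with $F_0=0$, and
let Tr denote the trace on ${\mathbb C}^{n_I}$. For the data of
eq.~(\ref{Kronheimer}), the two terms in $b_{ab}F^a\cdot F^b$ are
\begin{align}
-\tr(T_aT_b)\,F^a\cdot F^b&=-8\sum_In_I\,{\rm Tr}(F_I\cdot F_I)
+4\sum_{I,J}{\sf a}_{IJ}\,{\rm Tr}F_I\cdot{\rm Tr}F_J,\notag\\
4{f_{ac}}^d{f_{bd}}^c\,F^a\cdot F^b&=8\sum_In_I\,{\rm Tr}(F_I\cdot F_I)
-8\sum_I{\rm Tr}F_I\cdot{\rm Tr}F_I .
\end{align}
In terms of the Cartan matrix $C_{IJ}=2\delta_{IJ}-{\sf a}_{IJ}$ and the
first Chern forms $c_I=\frac{i}{2\pi}{\rm Tr}F_I$, eq.~(\ref{Osborn})
becomes
\begin{equation}
\frac{1}{32\pi^2}R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\,\vol
=\sum_{I,J=1}^kC_{IJ}\,c_I\wedge c_J+\frac{1}{16\pi^2}\,\Box\Box\log\det S\;\vol .
\label{OsbornALE}
\end{equation}
The left-hand side integrates to $\chi-1/|\Gamma|$, by the Gauss-Bonnet
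theorem for ALE spaces (see e.g.\ ref.~\cite{AL}). In the last term,
eq.~(\ref{Sinf}) gives $\Box\log\det S\simeq-4N/r^2$. The boundary has
volume $2\pi^2r^3/|\Gamma|$, so that this term integrates to
$N/|\Gamma|=1-1/|\Gamma|$. The zeroth copy therefore accounts exactly
for the fractional part, and we are left with
\begin{equation}
\tau=\chi-1=\frac{1}{32\pi^2}\int_\M b_{ab}\,F^a\cdot F^b\,\vol
=\sum_{I,J=1}^kC_{IJ}\int_\M c_I\wedge c_J .
\label{signature}
\end{equation}
This is a gauge theory counterpart of $\chi$ and $\tau$, of the kind
sought in ref.~\cite{BCLW}. It also provides an independent check of the
local identity, since it is known~\cite{KN} that
$\int c_I\wedge c_J=(C^{-1})_{IJ}$, so that the right-hand side equals
$k$.

For type $A$, and for the multi-Taub-NUT spaces, all fields can be given
in closed form. The metric is~\cite{GH}
\begin{equation}
ds^2=V\,d{\bf x}^2+V^{-1}(d\psi+\omega)^2,\qquad V=\sum_{I=0}^nV_I,\qquad
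V_0={\rm const},\quad V_{I\geq1}=\frac{1}{2|{\bf x}-{\bf x}_I|},
\label{GH}
\end{equation}
with distinct centres ${\bf x}_I$, where $\omega=\sum_I\omega_I$ and
$d\omega_I=*_3dV_I$. In the ALE case, the terms with $I=0$ are omitted
throughout. As in ref.~\cite{GRG}, we take $W$ to be the product of the
flat four-spaces obtained by keeping one $V_I$ at a time in
eq.~(\ref{GH}), with fibre coordinates $\psi_I$. The abelian group $G$
consists of the shifts $\delta\psi_I$ that preserve $\psi=\sum_I\psi_I$,
and the moment map conditions identify the coordinates ${\bf x}$ of the
different factors. The quadratic form $L$ is
$\sum_I(\delta\psi_I)^2/V_I$, restricted to $\sum_I\delta\psi_I=0$.
Equations~(\ref{Sdef}, \ref{Adef}) then give
\begin{equation}
S^{IJ}=V_I\delta^{IJ}-\frac{V_IV_J}{V},\qquad
F^I=d\left[\frac{V_I}{V}(d\psi+\omega)-\omega_I\right].
\end{equation}
The $F^I$ are the familiar normalisable harmonic forms~\cite{Ruback},
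and the double copy takes the form
\begin{equation}
\Psi_{ABCD}=\frac32\sum_{I=0}^n\frac{\phi^I_{(AB}\phi^I_{CD)}}{V_I}.
\label{GHcopy}
\end{equation}
Each centre thus contributes one term of the form of eq.~(\ref{WDC}),
whose denominator is its flat space Coulomb potential.

For Eguchi-Hanson there are two centres, with $F^1=-F^2\equiv F$. In
terms of the usual radial coordinate $r\geq a$, one has $L=r^2$,
$F\cdot F=16a^4/r^8$ and $b=8$. This is the curved space version of the
symmetric Weyl double copy of ref.~\cite{LMNO}, rather than the null
field of ref.~\cite{BCLW}. Using
$\Box=r^{-3}\partial_r\,r^3(1-a^4/r^4)\,\partial_r$ on radial functions,
we find
\begin{equation}
\Box S=-\frac{8a^4}{r^8},\qquad
2\,\Box\Box\log S=\frac{384a^8}{r^{12}}-\frac{128a^4}{r^8}.
\end{equation}
The first result agrees with eq.~(\ref{Seq}). The second, inserted in
eq.~(\ref{Osborn}), reproduces the known Kretschmann scalar
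$384a^8/r^{12}$.

\section{The Eguchi-Hanson solution revisited}
\label{sec:EH}

The single copy of Eguchi-Hanson just obtained is topologically
non-trivial, but still abelian. However, a metric can be a quotient in
more than one way, and each way gives a single copy. In this section, we
use this freedom to find non-abelian ones.

Let $W={\mathbb H}^6$ consist of pairs $(q_1,q_2)$ of complex $2\times3$
matrices, with the quaternion units acting on the pair as a doublet. The
group $G=U(2)\times U(1)$ acts on both matrices, with $U(2)$ multiplying
from the left, and $U(1)$ rephasing the third column. For parameters
$\rho>a>0$, we choose the level set
\begin{align}
q_1q_1^\dagger-q_2q_2^\dagger&=z\,{\bf 1}, & q_1q_2^\dagger&=0,
& z&\equiv\tfrac12(\rho^2+a^2),\notag\\
(q_1^\dagger q_1-q_2^\dagger q_2)_{33}&=a^2, & (q_2^\dagger q_1)_{33}&=0.&&
\label{level}
\end{align}
The first line implies that $q_1$ has rank two, and that its rows are
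orthogonal to those of $q_2$. After a $U(2)$ transformation,
\begin{equation}
q_1=\begin{pmatrix}\sqrt z\,m\\ s\,m'\end{pmatrix},\qquad
q_2=\begin{pmatrix}0\\ y\,n\end{pmatrix},\qquad s^2=z+y^2,
\end{equation}
for orthonormal row vectors $m,m',n\in{\mathbb C}^3$. The second line
then reads
\begin{equation}
z|m_3|^2+s^2|m'_3|^2-y^2|n_3|^2=a^2,\qquad y\,m'_3\,\bar n_3=0 .
\end{equation}
As $z>a^2$, we must have $n_3\neq0$. Hence $m'_3=0$ for $y\neq0$, and at
$y=0$ this can be arranged by a further $U(2)$ rotation. It follows that
$|n_3|^2=(z-a^2)/s^2$, which lies strictly between 0 and 1. No
non-trivial element of $U(1)$ then preserves the line spanned by $n$.
Since $q_1$ has rank two, this shows that $G$ acts freely.

Using the remaining phases, we may write
\begin{equation}
m'=(u_1,0),\qquad m=(-u_2\sin\vartheta,\cos\vartheta),\qquad
n=(u_2\cos\vartheta,\sin\vartheta),
\end{equation}
where $u_1$ and $u_2$ are the rows of a matrix $u\in SU(2)$, and $u$ is
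gauge equivalent to $-u$. We introduce a radial coordinate $r\geq a$,
and invariant forms on the unit three-sphere, through
\begin{equation}
y^2=\frac{r^2-a^2}{2},\quad s^2=\frac{r^2+\rho^2}{2},\quad
\sin^2\vartheta=\frac{\rho^2-a^2}{r^2+\rho^2},\quad
du\,u^{-1}=\begin{pmatrix}i\sigma_3&\sigma_+\\-\bar\sigma_+&-i\sigma_3\end{pmatrix}.
\end{equation}
Denoting the $U(2)$ and $U(1)$ gauge fields by
$A=\left(\begin{smallmatrix}i\alpha&w\\-\bar w&i\beta\end{smallmatrix}\right)$
and $iA'$, and expanding each row of $Dq$ in the basis $(u_1,0)$,
$(u_2,0)$, $(0,0,1)$, we find
\begin{align}
\la Dq,Dq\ra={}&\frac{dr^2}{1-a^4/r^4}+r^2|\sigma_+|^2
+2s^2\Big|w+\frac{\sqrt z\sin\vartheta}{s}\,\bar\sigma_+\Big|^2\notag\\
&+z\sin^2\vartheta\,(\alpha-\sigma_3)^2+z\cos^2\vartheta\,(\alpha+A')^2
+s^2(\beta+\sigma_3)^2\notag\\
&+y^2\cos^2\vartheta\,(\beta-\sigma_3)^2+y^2\sin^2\vartheta\,(\beta+A')^2 .
\label{Dq2}
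\end{align}
The gauge field of eq.~(\ref{Adef}) minimises this expression. The
minimum has $\beta=-\alpha$, and is given by
\begin{equation}
A=\begin{pmatrix}if_3\,\sigma_3&-f_\perp\bar\sigma_+\\
f_\perp\sigma_+&-if_3\,\sigma_3\end{pmatrix},\quad
A'=-\frac{a^2}{r^2}\,\sigma_3,\quad
f_3=\frac{\rho^2r^2+a^4}{r^2(r^2+\rho^2)},\quad
f_\perp=\frac{\sqrt{\rho^4-a^4}}{r^2+\rho^2}.
\label{SU2}
\end{equation}
Substituting back into eq.~(\ref{Dq2}), all dependence on $\rho$
cancels, and we obtain the Eguchi-Hanson metric
\begin{equation}
ds^2=\frac{dr^2}{1-a^4/r^4}+r^2|\sigma_+|^2+r^2\left(1-\frac{a^4}{r^4}\right)\sigma_3^2 .
\end{equation}
The inverse zeroth copy $L=S^{-1}$ is the part of eq.~(\ref{Dq2}) that
is quadratic in the gauge fields. As a quadratic form on the Lie
algebra, with coordinates $(w,\alpha,\beta,A')$, it is
\begin{equation}
L=2s^2|w|^2+z\sin^2\vartheta\,\alpha^2+(s^2+y^2\cos^2\vartheta)\beta^2
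+z\cos^2\vartheta\,(\alpha+A')^2+y^2\sin^2\vartheta\,(\beta+A')^2 .
\label{LEH}
\end{equation}
By the results of sections~\ref{sec:copy} and~\ref{sec:top}, these
fields satisfy eqs.~(\ref{main}, \ref{Seq}, \ref{constraint},
\ref{Osborn}) for every $\rho>a$. Unlike for Kronheimer's data, some
components of $S$ now tend to non-zero constants at infinity.

The field $A$ takes values in $su(2)$. It is irreducible, as the radial
components of its field strength span that algebra. Its instanton number
follows from the Chern-Simons invariant on $S^3/{\mathbb Z}_2$:
\begin{equation}
\frac12\Big[f_3^2+2f_\perp^2-2f_3f_\perp^2\Big]^{r=a}_{r=\infty}=\frac12,
\end{equation}
where we used $f_3(a)=1$. This is the minimal $SU(2)$ instanton on
Eguchi-Hanson space, which is known as a Yang-Mills solution (see
ref.~\cite{BFRM} and references therein). Although it is accompanied by
the abelian field $A'$, it is not a spectator in the double copy. The
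coefficient of $A'^2$ in eq.~(\ref{LEH}) is $r^2f_3$, compared with
$r^2$ in section~\ref{sec:ALE}. The purely abelian term therefore
supplies only a fraction $f_3$ of the Weyl spinor, and this tends to
zero at large distances.

We can now also say how the BPST instanton is related to Eguchi-Hanson.
As $a\rightarrow0$ at fixed $\rho$, the field $A'$ vanishes and
$f_3,f_\perp\rightarrow\rho^2/(r^2+\rho^2)$, which is the BPST solution
in singular gauge. In this limit, the restriction of $L$ to $su(2)$ is
$(r^2+\rho^2)(|w|^2+\alpha^2)$, and the three quaternions $\eta^a$ are
orthogonal and of equal length. The two terms in eq.~(\ref{Riem}) then
cancel. In our construction, the BPST instanton itself thus double
copies to flat space, and its deformation in eq.~(\ref{SU2}) double
copies to Eguchi-Hanson.

\section{Conclusion}
\label{sec:conclude}

We have given an exact double copy for all hyperk\"ahler ALE spaces and
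all multi-Taub-NUT spaces. The single copy is a smooth Yang-Mills
instanton. The zeroth copy is an invertible matrix obeying
eq.~(\ref{Seq}), whose inverse contracts the colour indices. Allowing a
matrix removes the restriction to algebraically special metrics, and
admits gauge fields for which the non-linear terms in the Yang-Mills
equations cannot be gauged away.

Within this framework, both questions raised in ref.~\cite{BCLW} have
positive answers. The topology of an ALE space has a gauge theory
counterpart, given locally by eq.~(\ref{OsbornALE}) and globally by
eq.~(\ref{signature}). The Eguchi-Hanson metric has real non-abelian
single copies with non-zero instanton number, which reduce to the BPST
solution in the orbifold limit.

There are limits to what we have shown. The gauge and scalar fields are
defined on the curved space, and we do not know of an exact flat space
formulation. Equation~(\ref{Seq}) is not the cubic biadjoint equation,
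and the resemblance of eq.~(\ref{main}) to the relation between
amplitudes is at present one of structure only. Nor have we shown that
every Yang-Mills instanton has a double copy. Deciding which instantons
admit a solution of eq.~(\ref{constraint}) is a concrete version of that
problem.

Other gravitational instantons, such as the Atiyah-Hitchin metric, are
quotients of infinite-dimensional flat spaces. There $S^{ab}$ would be
replaced by a Green's function, and it would be interesting to see
whether the arguments given here can be extended to that setting.

\end{document}
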